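\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Flin}{\mathcal{F}_{\mathrm{lin}}}
\newcommand{\bR}{\bar{R}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\hf}{\hat{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf Truncated PAC-Bayesian regression\\ through the Cauchy--Schwarz inequality}\\[10pt]
{\small\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\sc Abstract:}
Audibert and Catoni proved that a randomized estimator built from truncated
differences of losses has an excess risk of order $d/n$, with exponential
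deviations, in least squares regression over an $L^\infty$-bounded convex
model, although the noise has only a bounded conditional second moment.
We give a self-contained proof of their theorem in about one page, for the
same estimator and under the same assumptions. The Cauchy--Schwarz inequality
bounds the posterior density, sample by sample, in terms of a single function
that is linear in the pairwise comparison statistics. Only the mean of that
function has to be computed, and no relative entropy, duality formula or union
bound is needed. The constants are the original ones, with $\log(2/\eps)$
improved to $\log(1/\eps)$, and they also hold for the posterior mean.
\\[8pt]
{\sc 2020 Mathematics Subject Classification:} 62J05, 62G35.\\[8pt]
{\sc Keywords:} Linear regression, Heavy tails, Risk bounds, PAC-Bayesian
truncation, Randomized estimators, Harmonic mean.
}

\tableofcontents

\section*{Introduction}
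\addcontentsline{toc}{section}{Introduction}

\subsection*{The statistical task}
\addcontentsline{toc}{subsection}{The statistical task}

We observe $n$ independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair
$(X,Y)\in\cX\times\R$ with unknown distribution. A function $f:\cX\to\R$ has
risk $R(f)=\E\{[Y-f(X)]^2\}$. Fix functions $\varphi_1,\dots,\varphi_d$, with
$Y$ and each $\varphi_j(X)$ square integrable, and a compact convex set
$\Theta\subset\R^d$. The model is
\[
\cF=\Bigl\{f_\theta=\sum_{j=1}^d\theta_j\varphi_j \;;\; \theta\in\Theta\Bigr\},
\]
and $f^*=f_{\theta^*}$ minimizes $R$ over $\cF$. The regression function need
not belong to $\cF$. One looks for an estimator $\hf$ such that, with
probability at least $1-\eps$,
\[
R(\hf)-R(f^*)\le \mathrm{const}\cdot\frac{d+\log(1/\eps)}{n},
\]
with a constant that does not involve the conditioning of the design, and
without exponential moments on $Y$. Audibert and Catoni
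\cite[Theorem~2.1]{AC10} constructed such an estimator. The purpose of this
paper is to prove their theorem more simply.

\medskip\noindent\textbf{Notation.}
We write $\bR(\theta)=R(f_\theta)-R(f^*)\ge0$ for the excess risk and $\Flin$
for the linear span of $\varphi_1,\dots,\varphi_d$. The prior $\pi$ is the
normalized Lebesgue measure on $\Theta$ (taken in the affine hull of $\Theta$
if the interior is empty). Integrals are over $\Theta$, and for $\beta>0$,
\[
Z(\beta)=\int e^{-\beta\bR}\,d\pi .
\]

\subsection*{Outline and contributions}
\addcontentsline{toc}{subsection}{Outline and contributions}

Section~\ref{sec:known} reviews the original proof and related work.
Section~\ref{sec:main} states the theorem. Section~\ref{sec:gen} deduces it
from a generic bound and two lemmas, which are proved in
Section~\ref{sec:proofs}.

Our contribution is the deterministic inequality \eqref{eq:dom}. It controls
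the weights of the posterior and their normalizing constant by one and the
same function, and it replaces the whole PAC-Bayesian part of the original
argument. The proof uses the inequalities of Cauchy--Schwarz, Jensen and
Markov, Tonelli's theorem and a linear change of variables. It does not rely
on any result from the papers cited.

\section{Known proofs and related results}\label{sec:known}

\subsection{The argument of Audibert and Catoni}

The proof in \cite{AC10}, which also appears in the longer preprint
\cite{AC09}, goes through a localized PAC-Bayesian inequality for arbitrary
posteriors \cite[Theorem~3.1]{AC10}. That inequality involves two priors, two
log-Laplace transforms of the comparison process, and an empirical and an
expected soft maximum. It is obtained by a union bound from two separate
exponential moment estimates. The first comes from a change of measure. The
second rests on an inequality for harmonic means \cite[Lemma~4.2]{AC10}, proved
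by four applications of the duality formula for the Kullback--Leibler
divergence. The result is then specialized to truncated losses
\cite[Theorem~3.5]{AC10}, and combined with a variance bound
\cite[Lemma~3.6]{AC10} and a volume estimate in polar coordinates
\cite[Lemma~3.3]{AC10}.

\subsection{Related estimators}

Posteriors built from pairwise comparisons also occur in robust estimation of
a distribution. Baraud and Birg\'e \cite{BB20} take a supremum over
competitors. Baraud \cite{Bar24} and Baraud and Romon \cite{BR26} average the
test statistic under a Gibbs measure, and express complexity through prior
masses of balls. Khribch and Alquier \cite{KA26} use a soft maximum of the same
form as in \cite{AC10}, with a bounded contrast. Their analysis uses
Kullback--Leibler bounds and a union bound, and gives a Hellinger rate
$d\log(n)/n$ under a prior mass condition of exponent $d$.

In heavy-tailed linear regression, the min-max estimator of \cite{AC11} reaches
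the rate $d/n$ with constants that depend on kurtosis coefficients. Mourtada,
Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ21} compete with all of $\Flin$
when $\E(Y^2\mid X)$ is bounded, using a non-linear estimator whose rate is
$[d\log(n/d)+\log(1/\eps)]/n$.

\subsection{Conclusion of the survey}

These works concern other estimators, and we know of no proof of
\cite[Theorem~2.1]{AC10} other than the original one. Several ingredients below
are borrowed. The moment computation of Lemma~\ref{le:moment}, the localization
at a Gibbs measure of the true risk, and the use of ratios of $Z$ as a measure
of complexity are taken from \cite{AC10}. Lemma~\ref{le:volume} is the least
squares case of \cite[Lemma~3.3]{AC10}. We prove it by shrinking $\Theta$
towards the optimum, a device familiar from sequential prediction
\cite{BK99,HAK07}. Inequality~\eqref{eq:cs} is the classical variational bound
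for a harmonic mean, and it is the elementary fact underlying the second part
of \cite[Lemma~4.2]{AC10}. Catoni \cite{Cat06} remarked that the
Cauchy--Schwarz inequality can replace a union bound between exponential
moments. The step that we believe to be new is the domination \eqref{eq:dom}.

\section{The risk bound for the truncated PAC-Bayes algorithm}\label{sec:main}

Let $\lambda>0$ and $\psi(w)=1-w+w^2/2$. For $\theta,\theta'\in\Theta$, put
\begin{equation}\label{eq:kernel}
\begin{aligned}
W_i(\theta,\theta')&=\lambda\bigl\{[Y_i-f_\theta(X_i)]^2-[Y_i-f_{\theta'}(X_i)]^2\bigr\},\\
K(\theta,\theta')&=\prod_{i=1}^n\psi\bigl(W_i(\theta,\theta')\bigr).
\end{aligned}
\end{equation}
The posterior $\hpi$ of \cite{AC10} is defined by
\begin{equation}\label{eq:post}
S(\theta)=\int\frac{\pi(d\theta')}{K(\theta,\theta')},
\qquad
\frac{d\hpi}{d\pi}(\theta)=\frac{S(\theta)^{-1}}{\int S^{-1}\,d\pi}.
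\end{equation}
(The function $\log S$ is called $\hat{\mathcal E}$ there.) Since $\psi\ge1/2$
and $K$ is continuous on the compact set $\Theta^2$, these integrals are
positive and finite. The estimator is $\hf=f_{\hat\theta}$, where $\hat\theta$
is drawn from $\hpi$. Probabilities involving $\hf$ refer to both the sample and
this draw.

\begin{thm}\label{th:main}
Assume that, for some $H$ and some $\sigma>0$,
\begin{equation}\label{eq:assume}
\sup_{f_1,f_2\in\cF,\;x\in\cX}|f_1(x)-f_2(x)|\le H,
\qquad
\sup_{x\in\cX}\E\bigl\{[Y-f^*(X)]^2\,\big|\,X=x\bigr\}\le\sigma^2 .
\end{equation}
Let $V=(2\sigma+H)^2$, $\eta=\lambda V$ and $0<\eta'<1-\eta$. Set $D=d/2$ if
$f^*$ minimizes $R$ over $\Flin$, and $D=d$ otherwise. For every $\eps>0$, with
probability at least $1-\eps$,
\begin{equation}\label{eq:main}
R(\hf)-R(f^*)\le V\,\frac{C_1D+C_2\log(1/\eps)}{n},
\end{equation}
where
\[
C_1=\frac{1}{\eta(1-\eta-\eta')}\log\frac{(1+\eta)^2}{\eta'(1-\eta)},
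\qquad
C_2=\frac{2}{\eta(1-\eta-\eta')}.
\]
For $\lambda=0.32/V$ and $\eta'=0.18$, the right-hand side is at most
\[
V\,\frac{16.6\,d+12.5\log(1/\eps)}{n},
\]
and $16.6$ can be replaced by $8.3$ when $f^*$ minimizes $R$ over $\Flin$.
The same bounds hold with $\hf$ replaced by the posterior mean
$\bar f=\int f_\theta\,\hpi(d\theta)$.
\end{thm}

\begin{proof}
Section~\ref{sec:appl} derives this from Theorem~\ref{th:gen} and
Lemmas~\ref{le:moment} and~\ref{le:volume}.
\end{proof}

\begin{rmk}
Theorem~\ref{th:main} contains all three assertions of
\cite[Theorem~2.1]{AC10}, which have $\log(2/\eps)$ in place of $\log(1/\eps)$.
A bound for $\bar f$ is announced in \cite[Remark~2.2]{AC10} with an
unspecified constant.
\end{rmk}

\section{A generic domination approach}\label{sec:gen}

\subsection{Notation and setting}

In this subsection and the next, $(\Theta,\pi)$ is any probability space and
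$\bR:\Theta\to[0,+\infty)$ is any measurable function. The random kernel
$K:\Theta^2\to(0,+\infty)$ is jointly measurable in the sample and its two
arguments. We define $\hpi$ by \eqref{eq:post}, and assume that the integrals
there are positive and finite.

\medskip\noindent\textbf{Condition K.}
There are constants $0<a\le b$ such that, for all $\theta,\theta'\in\Theta$,
\begin{align}
K(\theta,\theta')\,K(\theta',\theta)&\ge1,\label{eq:K1}\\
\E\,K(\theta,\theta')&\le\exp\bigl[-a\bR(\theta)+b\bR(\theta')\bigr].\label{eq:K2}
\end{align}

We introduce a probability density $q$ with respect to $\pi$ and a random
function $G$:
\[
q=\frac{e^{-b\bR}}{Z(b)},
\qquad
G(\theta)=\int K(\theta,\theta')\,q(\theta')^2\,\pi(d\theta').
\]

\subsection{The domination bound}

\begin{thm}\label{th:gen}
Under Condition~\textnormal{K}, for every sample and every $\theta\in\Theta$,
\begin{equation}\label{eq:dom}
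\frac{d\hpi}{d\pi}(\theta)\le G(\theta)\int G\,d\pi .
\end{equation}
Consequently, for every $0<\gamma<a$,
\begin{equation}\label{eq:gen}
\E\biggl[\Bigl(\int e^{(a-\gamma)\bR}\,d\hpi\Bigr)^{1/2}\biggr]
\le\frac{\sqrt{Z(\gamma)\,Z(a)}}{Z(b)} .
\end{equation}
\end{thm}

\begin{proof}
See Section~\ref{sec:pgen}.
\end{proof}

\subsection{Application to least squares}\label{sec:appl}

We return to the setting and assumptions of Theorem~\ref{th:main}. The next two
lemmas are proved in Sections~\ref{sec:pmoment} and~\ref{sec:pvolume}.

\begin{lemma}\label{le:moment}
The kernel \eqref{eq:kernel} satisfies Condition~\textnormal{K} with
$a=\lambda n(1-\eta)$ and $b=\lambda n(1+\eta)$.
\end{lemma}

\begin{lemma}\label{le:volume}
For $0<\alpha\le\beta$, we have $Z(\alpha)\le(\beta/\alpha)^D\,Z(\beta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\gamma=\lambda n\eta'$ and $\kappa=a-\gamma=2n/(VC_2)$. Jensen's
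inequality, Theorem~\ref{th:gen} and the two lemmas give
\[
\E\,e^{\kappa\bR(\hat\theta)/2}
\le\E\biggl[\Bigl(\int e^{\kappa\bR}\,d\hpi\Bigr)^{1/2}\biggr]
\le\Bigl(\frac{b^2}{\gamma a}\Bigr)^{D/2}
=e^{C_1D/C_2}.
\]
Markov's inequality now yields \eqref{eq:main}. Since $e^{\kappa\bR}$ is convex,
the first inequality also holds with $\int\theta\,\hpi(d\theta)$ in place of
$\hat\theta$, which covers $\bar f$. Finally, for $\eta=0.32$ and $\eta'=0.18$,
we have $C_2=2/0.16=12.5$ and $C_1=\log(1.7424/0.1224)/0.16<16.6$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Main idea of the proofs}

The weight $S(\theta)^{-1}$ is a harmonic mean of $K(\theta,\cdot)$, and the
reciprocal of the normalizing constant is a harmonic mean of $S$. A harmonic
mean is bounded above by a weighted arithmetic mean. Applying this at both
levels with the same weight $q^2$, and reversing the comparison by
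\eqref{eq:K1} at the second level, produces the same function $G$ twice.

To understand the choice of $q$, consider untruncated losses, for which
$K(\theta,\theta')=e^{L(\theta')-L(\theta)}$ with $L$ proportional to the
empirical risk. Then \eqref{eq:dom} is an equality if $q$ is replaced by the
density proportional to $e^{-L}$. Our $q$ is a deterministic counterpart of that
density, so that the expectation of $G$ can be read from \eqref{eq:K2}.

\subsection{Proof of Theorem \ref{th:gen}}\label{sec:pgen}

For a positive function $U$ on $\Theta$ with $\int U^{-1}d\pi<+\infty$, the
Cauchy--Schwarz inequality applied to
$1=\int U^{-1/2}\cdot U^{1/2}q\,d\pi$ gives
\begin{equation}\label{eq:cs}
\Bigl(\int U^{-1}\,d\pi\Bigr)^{-1}\le\int U q^2\,d\pi .
\end{equation}
With $U=K(\theta,\cdot)$, this reads $S(\theta)^{-1}\le G(\theta)$. With $U=S$,
and using $1/K(\theta',\theta)\le K(\theta,\theta')$, it gives
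\[
\Bigl(\int S^{-1}\,d\pi\Bigr)^{-1}
\le\iint\frac{q(\theta')^2}{K(\theta',\theta)}\,\pi(d\theta)\,\pi(d\theta')
\le\int G\,d\pi .
\]
The product of these two bounds is \eqref{eq:dom}.

By Tonelli's theorem and \eqref{eq:K2},
\[
\E\,G(\theta)\le e^{-a\bR(\theta)}\int e^{b\bR}q^2\,d\pi
=\frac{e^{-a\bR(\theta)}}{Z(b)} .
\]
Hence, by \eqref{eq:dom} and the Cauchy--Schwarz inequality for $\E$,
\[
\E\biggl[\Bigl(\int e^{(a-\gamma)\bR}\,d\hpi\Bigr)^{1/2}\biggr]
\le\Bigl(\E\int e^{(a-\gamma)\bR}\,G\,d\pi\Bigr)^{1/2}
   \Bigl(\E\int G\,d\pi\Bigr)^{1/2}
\le\frac{\sqrt{Z(\gamma)\,Z(a)}}{Z(b)} .
\]
This is \eqref{eq:gen}. \qed

\subsection{Proof of Lemma \ref{le:moment}}\label{sec:pmoment}

Inequality \eqref{eq:K1} follows from
$W_i(\theta',\theta)=-W_i(\theta,\theta')$ and $\psi(w)\psi(-w)=1+w^4/4$.

Fix $\theta\in\Theta$, and put $u=f_\theta(X)-f^*(X)$, $\xi=Y-f^*(X)$ and
$c=-2\E(u\xi)$. For $s\in[0,1]$, the point
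$\theta_s=\theta^*+s(\theta-\theta^*)$ lies in $\Theta$, and
\begin{equation}\label{eq:ray}
0\le\bR(\theta_s)=s^2\,\E(u^2)+s\,c .
\end{equation}
Letting $s\downarrow0$ shows that $c\ge0$, so $\E(u^2)\le\bR(\theta)$. The excess
loss $\Delta_\theta=[Y-f_\theta(X)]^2-\xi^2=u(u-2\xi)$ has mean $\bR(\theta)$.
By \eqref{eq:assume} and the triangle inequality in conditional $L^2$, we have
$\E[(u-2\xi)^2\mid X]\le(H+2\sigma)^2=V$. Therefore
\begin{equation}\label{eq:var}
\E(\Delta_\theta^2)\le V\,\E(u^2)\le V\bR(\theta).
\end{equation}
Each $W_i(\theta,\theta')$ is distributed as
$\lambda(\Delta_\theta-\Delta_{\theta'})$. Since $(x-y)^2/2\le x^2+y^2$,
\begin{align*}
\E\,\psi\bigl(W_i(\theta,\theta')\bigr)
&\le1-\lambda\bigl[\bR(\theta)-\bR(\theta')\bigr]
   +\lambda^2V\bigl[\bR(\theta)+\bR(\theta')\bigr]\\
&\le\exp\bigl[-\lambda(1-\eta)\bR(\theta)+\lambda(1+\eta)\bR(\theta')\bigr].
\end{align*}
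Multiplying over the $n$ independent observations gives \eqref{eq:K2}. \qed

\subsection{Proof of Lemma \ref{le:volume}}\label{sec:pvolume}

By \eqref{eq:ray}, $\bR(\theta_s)\le s\bR(\theta)$ for $s\in[0,1]$. If $f^*$
minimizes $R$ over $\Flin$, then $c=0$ and $\bR(\theta_s)=s^2\bR(\theta)$. In
both cases, the choice $s=(\alpha/\beta)^{D/d}$ gives
$\beta\bR(\theta_s)\le\alpha\bR(\theta)$. The map $\theta\mapsto\theta_s$ sends
$\Theta$ into itself and multiplies volumes by $s^{\dim\Theta}\ge s^d$. Thus
\[
Z(\beta)\ge s^d\int e^{-\beta\bR(\theta_s)}\,\pi(d\theta)
\ge(\alpha/\beta)^D\,Z(\alpha),
\]
as claimed. \qed

\begin{rmk}
For $D=d$, the square loss and \eqref{eq:assume} enter only through
\eqref{eq:var} and the convexity of $\bR$. The same proof therefore gives
\eqref{eq:main}, with $D=d$, for any loss that is convex in the prediction,
provided that the risk is finite and attains its minimum on $\Theta$ and that
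$\E(\Delta_\theta^2)\le V\bR(\theta)$ for all $\theta\in\Theta$. This last
requirement is Condition~V2 of \cite{AC10}. The two-sided bounds on the second
derivative of the loss assumed in \cite[Lemma~3.3]{AC10} are not needed.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AC09}
J.-Y. Audibert and O. Catoni.
Risk bounds in linear regression through PAC-Bayesian truncation.
arXiv:0902.1733, 2009.

\bibitem{AC10}
J.-Y. Audibert and O. Catoni.
Linear regression through PAC-Bayesian truncation.
arXiv:1010.0072, 2010.

\bibitem{AC11}
J.-Y. Audibert and O. Catoni.
Robust linear least squares regression.
\emph{Ann. Statist.}, 39(5):2766--2794, 2011.

\bibitem{Bar24}
Y. Baraud.
From robust tests to Bayes-like posterior distributions.
\emph{Probab. Theory Related Fields}, 188:159--234, 2024.

\bibitem{BB20}
Y. Baraud and L. Birg\'e.
Robust Bayes-like estimation: Rho-Bayes estimation.
\emph{Ann. Statist.}, 48(6):3699--3720, 2020.

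\bibitem{BR26}
Y. Baraud and G. Romon.
Statistical inference via T-posterior randomised estimators.
arXiv:2605.03674, 2026.

\bibitem{BK99}
A. Blum and A. Kalai.
Universal portfolios with and without transaction costs.
\emph{Machine Learning}, 35:193--205, 1999.

\bibitem{Cat06}
O. Catoni.
PAC-Bayesian inductive and transductive learning.
arXiv:math/0605793, 2006.

\bibitem{HAK07}
E. Hazan, A. Agarwal and S. Kale.
Logarithmic regret algorithms for online convex optimization.
\emph{Machine Learning}, 69:169--192, 2007.

\bibitem{KA26}
E.~M. Khribch and P. Alquier.
Robust Bayesian inference via variational approximations of generalized
rho-posteriors. arXiv:2601.07325, 2026.

\bibitem{MVZ21}
J. Mourtada, T. Va\v{s}kevi\v{c}ius and N. Zhivotovskiy.
Distribution-free robust linear regression.
arXiv:2102.12919, 2021.

\end{thebibliography}

\end{document}
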